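\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}

\title{The ergodicity threshold for self-attracting motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider a Brownian motion in $\R^d$ attracted by its normalized occupation
measure through an even potential growing like $\chi\log|x|$. We prove a phase
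transition at $\chi=2d$. Above this value the occupation measure converges almost
surely, whatever the shape of the potential at finite distances. Below it, the
measure spreads at a polynomial rate with positive probability. For the potential
$\frac\chi2\log(1+|x|^2)$ the spreading is almost sure, and it is subdiffusive near
the threshold. For compactly supported potentials the scaling limit is Brownian.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}

A self-attracting motion in $\R^d$, $d\ge1$, is the solution of
\begin{equation}\label{sde}
\mathrm dX_t=\sqrt2\dd B_t-\nabla W*\mu_t(X_t)\dd t,
\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\dd s,
\end{equation}
where $B$ is a standard Brownian motion and $X_0$ is a given point. Call a
trajectory \emph{ergodic} if $\mu_t$ converges weakly to a probability measure.
Nothing holds the particle in place except its own past. We ask how strong the
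attraction has to be for this to suffice.

Path-interacting diffusions were proposed as polymer models by Durrett and
Rogers~\cite{DR}, without the factor $1/t$. The normalized model is due to
Bena\"im, Ledoux and Raimond~\cite{BLR}. On a compact manifold, they showed that in
the time $\theta=\log t$ the measure $\mu_t$ follows the flow
\begin{equation}\label{flow}
\dot\mu=\Pi(\mu)-\mu,\qquad \Pi(\mu)=Z(\mu)^{-1}e^{-W*\mu(x)}\dd x .
\end{equation}
Bena\"im and Raimond~\cite{BR} analysed this flow for symmetric interactions by
means of a free energy. Kurtzmann~\cite{Ku} carried the method over to $\R^d$ in the
presence of an external confining potential.

For~\eqref{sde} itself, Kleptsyn and Kurtzmann~\cite{KK} proved almost sure
ergodicity when $W$ is radial, uniformly convex and of polynomial growth. The
restoring force then grows at least linearly, and the process can be compared with
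an Ornstein--Uhlenbeck process. The later work~\cite{ADKT} also assumes uniform
convexity. The introduction of~\cite{KK} singles out weak interactions, compactly
supported ones in particular, as a case in which even the balance between drift and
noise is unclear.

There is a natural guess for the borderline. If $\mu_t$ is replaced by the law of
$X_t$ and $W=\chi\log|x|$, one obtains the Keller--Segel equation, whose solutions
spread for $\chi<2d$ and collapse for $\chi>2d$; see~\cite{BDP,CPS}. For~\eqref{sde},
however, there is no closed equation for the law. The approximation~\eqref{flow} is
not available a priori either. The particle may be too far from equilibrium, or it may
be caught in one of several wells that it has dug. We prove that the threshold is
nevertheless $2d$.

\subsection{Main results}

We measure the size of $\mu_t$ by its concentration function and its median radius,
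\[
Q_t(r)=\sup_{z}\mu_t(\{x:|x-z|\le r\}),\qquad R_t=\inf\{r:Q_t(r)\ge1/2\}.
\]
An \emph{equilibrium} is a probability density $\rho$ with $\rho=\Pi(\rho)$.

\begin{theorem}[Main result]\label{t:main}
Let $W\in C^2(\R^d)$ satisfy the following conditions:
\begin{itemize}
\item[1)] symmetry: $W(-x)=W(x)$;
\item[2)] attraction at long range: $x\cdot\nabla W(x)\ge0$ for large $|x|$;
\item[3)] logarithmic growth: for some $\chi\ge0$,
\[
\nabla W(x)=\chi\,x/|x|^2+o(1/|x|)\qquad(|x|\to\infty).
\]
\end{itemize}
Then:
\begin{itemize}
\item[i)] If $\chi>2d$, almost surely $\mu_t$ converges weakly to a (random)
equilibrium.
\item[ii)] If $\chi<2d$, there is $a>0$ such that $Q_t(t^a)\to0$ with positive
probability.
\item[iii)] If $\chi<d$, almost surely $Q_t(t^a)\to0$ for every $a<1/2$, and
$R_t=t^{1/2+o(1)}$.
\end{itemize}
\end{theorem}

At finite distances $W$ need not be convex, radial or attractive. For the model
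potential all the conclusions are almost sure, and the critical point is included.

\begin{theorem}[Phase diagram]\label{t:model}
Let $W=W_\chi:=\frac\chi2\log(1+|x|^2)$. The motion is ergodic with probability one
if $\chi>2d$, and with probability zero if $\chi\le2d$. Moreover, almost surely:
\begin{itemize}
\item[i)] if $\chi=2d$, then $R_t\le t^{o(1)}$;
\item[ii)] if $d<\chi<2d$, then $t^{a(\chi)}\le R_t\le t^{b(\chi)}$ for large $t$,
where $a(\chi)>0$ and $b(\chi)\to0$ as $\chi\uparrow2d$;
\item[iii)] if $0\le\chi\le d$, then $R_t=t^{1/2+o(1)}$.
\end{itemize}
\end{theorem}

Thus a subdiffusive phase lies between the diffusive phase and the ergodic one. In
the compactly supported case raised in~\cite{KK}, the drift is negligible, whatever
its sign and strength.

\begin{theorem}\label{t:compact}
If $W\in C^2(\R^d)$ is even and compactly supported, then
$t^{-1/2}\sup_{s\le t}|X_s-\sqrt2B_s|\to0$ in probability.
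\end{theorem}

\begin{remark}
Potentials growing faster than a logarithm are not treated here, so
Theorem~\ref{t:main} does not contain the theorem of~\cite{KK}. We do not determine
the exact exponent in Theorem~\ref{t:model}\,ii). Nothing is claimed about the
unnormalized model of~\cite{DR}.
\end{remark}

\subsection{Outline of the proof and physical interpretation}

\subsubsection{Energy against entropy}
Along~\eqref{flow}, the free energy
\[
\F(\rho)=\int\rho\log\rho+\frac12\iint W(x-y)\rho(x)\rho(y)\dd x\dd y
\]
decreases~\cite{BR,KK}. A cloud of large radius $R$ has free energy about
$(\chi/2-d)\log R$, which explains the value $2d$. To use this we must know that the
particle equilibrates faster than $\mu_t$ changes. The main task is therefore to
prove first, by other means, that $R_t\le t^{o(1)}$.

\subsubsection{Blow-up and inversion}
Suppose that the size of $\mu_t$ crosses a barrier proportional to $t^\delta$. We
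rescale at the first crossing. In the limit we obtain a solution of a weak form
of~\eqref{flow}, for the pure logarithm, defined for all negative times. If the
crossing is upwards, this solution is born from a point. If it is downwards, the
solution is nowhere concentrated in the past. Two Liouville theorems exclude the first
scenario for $\chi\ge2d$ and the second, with $\delta$ small, for $\chi<2d$. Their
proofs compare the solution with its image under an inversion, and $2d$ enters as the
exponent in the Jacobian of that map.

Deducing a priori bounds from Liouville theorems is an idea of Gidas and
Spruck~\cite{GS}. The comparison is a time-dependent version of the method of moving
spheres~\cite{LZ,Li}.

\subsubsection{Conclusion}
Once $R_t\le t^{o(1)}$ is known, \eqref{flow} holds up to a polynomially small error.
The free energy then gives tightness up to translations. An inequality of
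\L ojasiewicz--Simon type~\cite{Lo,Si} replaces convexity and gives convergence.

\subsection{Outline of the paper}
Section~\ref{s:prel} contains the estimates on the process, the blow-up procedure and
the Liouville theorems. Theorems~\ref{t:main} and~\ref{t:model} are proved in
Section~\ref{s:proofs}, and Theorem~\ref{t:compact} in the appendix.

\section{Preliminaries}\label{s:prel}

We write $\jb x=(1+|x|^2)^{1/2}$, $\|\cdot\|$ for total variation, and $(\G_t)$ for
the filtration of $X$. Balls are open, and $kB$ is the ball concentric with $B$ and
$k$ times larger. Integrating 2) and 3) along rays and spheres gives, for some $A$ and
every $\eps>0$,
\begin{equation}\label{W}
\begin{gathered}
|\nabla W(x)|\le A/\jb x,\qquad W(x)\le W(y)+C\ \text{ if }|x|\le|y|,\\
|W(x)-W(y)|\le(\chi+\eps)\log\jb{x-y}+C_\eps .
\end{gathered}
\end{equation}
In particular, for a signed measure $\lambda$ of total mass zero and any point $c$,
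\begin{equation}\label{sup}
\|W*\lambda\|_\infty\le C\int\log(2+|y-c|)\,|\lambda|(\mathrm dy).
\end{equation}
Local existence and uniqueness for~\eqref{sde} follow from the contraction argument
of~\cite[Appendix~1]{KK}. The drift is bounded, so the solution is global.

A \emph{kernel} is one of the functions $W(r\,\cdot)$, $r\ge1$, or $\chi\log|\cdot|$.
The potential of a measure with no logarithmic moment is understood modulo additive
constants.

We fix $\kappa=1/8$ and a number $\eta>0$, small in terms of $A$ and $d$. A ball $B$
is \emph{light} for a measure $m$ if $m(\overline{4B})<2\eta$. All constants in this
section can be taken the same for the potentials $W_\chi$, $7d/4\le\chi\le2d$.

\begin{lemma}\label{l:pot}
Let $V$ be a kernel, and let $m\ge0$ satisfy $\|m\|\le1$ and $m(2B)\le3\eta$. The
additive constant in $U=V*m$ can be chosen so that $U\le C$ on $B$ and
$\int_Be^{2d|U|}\le C|B|$.
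\end{lemma}

\begin{proof}
Let $\ell$ be the radius of $B$ and $|e|=\ell$. The mass outside $2B$ contributes a
function whose gradient is at most $A/\ell$ on $B$. For $x\in B$ and $y\in2B$,
\[
-C-A\log_+(\ell/|x-y|)\le V(x-y)-V(e)\le C .
\]
Apply Jensen's inequality, with $6dA\eta\le1/2$.
\end{proof}

\subsection{A Lyapunov function}

A small amount of mass can exert a large force at short range. The following function
is corrected so as to absorb that force.

\begin{lemma}\label{l:lyap}
Let $r\ge1$ and $k\in\{\kappa,2\kappa\}$. To every measure $\lambda\ge0$ on
$\{|y|\ge1\}$ with $\|\lambda\|\le\eta$ one can associate a $C^2$ function
$\phi=\phi^\lambda\ge0$, vanishing for $|x|\le r$, such that
\begin{gather*}
|x|^{2+k}\le C(\phi+r^{2+k}),\qquad|\nabla\phi|\le C|x|^{1+k},\\
|\phi^\lambda-\phi^{\lambda'}|\le C|x|^{2+k}\|\lambda-\lambda'\|,\\
\Delta\phi-(\nabla W*\lambda+v)\cdot\nabla\phi\le Cr^k-|x|^k .
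\end{gather*}
The last inequality holds at $x$ for every vector $v$ if $|x|\le r$, and otherwise
whenever
\begin{equation}\label{v}
x\cdot v\ge3d/2,\qquad|x||v|\le3d/2+4A .
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $\zeta:\R^d\to[0,1]$, equal to $1$ on $B(0,1/4)$ and supported in
$B(0,1/2)$. Put $\zeta_y(x)=\zeta((x-y)/|y|)$. We have $|x|\asymp|y|$ where
$\zeta_y\neq0$, and $|x|\le5|x-y|$ where $\zeta_y\ne1$.

\emph{The case $d\ge2$.} Define
\[
\omega(x)=|x|-2A\int\zeta_y(x)\jb{x-y}\,\lambda(\mathrm dy).
\]
Then $0\le|x|-\omega\le C\eta|x|$ and $|\nabla\omega-x/|x||\le C\eta$, and $\omega(x)$
is $C|x|$-Lipschitz in $\lambda$. Since $\Delta\jb z\ge1/\jb z$,
\[
\Delta\omega\le\frac{d-1+C\eta}{|x|}-2A\int\frac{\lambda(\mathrm dy)}{\jb{x-y}},
\]
and therefore
\begin{equation}\label{omega}
\Delta\omega-\nabla W*\lambda\cdot\nabla\omega\le(d-1+C\eta)/|x| .
\end{equation}
Let $z=(\omega-2r)_+$. Under~\eqref{v}, the operator in the statement maps $z^{2+k}$
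to at most
\[
(2+k)z^k\Big[(1+k)(1+C\eta)-\Big(1+\frac d2-C\eta\Big)\frac z{|x|}\Big].
\]
The bracket is at most $-1/2+Cr/|x|$. So a constant multiple of $z^{2+k}$ has all the
required properties.

\emph{The case $d=1$.} We treat $x>0$; the other half-line is symmetric. Define
\[
u(x)=\int\zeta_y(x)\big(W(x-y)-W(y)\big)\lambda(\mathrm dy).
\]
Then $u\le C\eta$ and $|u'-W'*\lambda|\le C\eta/x$. The integrand is bounded in
absolute value by $A\zeta_y(x)\log(|y|/|x-y|)$. Hence its square has bounded mean on
every interval $[a,2a]$, uniformly in $y$. By Jensen's inequality, $e^{2|u|}$ also has
bounded mean on these intervals. Put $\beta=11/8$ and
\[
h(x)=x^\beta\int_x^\infty e^{-u(y)}y^{k-\beta}\dd y\asymp x^{1+k},
\qquad\phi(x)=\int_0^x\xi e^uh,
\]
where $\xi$ rises smoothly from $0$ at $r$ to $1$ at $2r$, with $\xi'\le C/r$.
Under~\eqref{v} we have $W'*\lambda+v-u'\ge\beta/x$. So the operator maps $\phi$ to at
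most $\xi'e^uh-\xi x^k$. The other bounds follow from the Cauchy--Schwarz inequality
on dyadic intervals. For the Lipschitz bound, first differentiate along the segment
from $\lambda$ to $\lambda'$.
\end{proof}

We apply the lemma to a restriction $\lambda_s=\mu_s|_S$, for which
$\|\dot\lambda_s\|\le2/s$. Let $r^2\le t$, and let $t\le\tau\le T\le Kt$ be stopping
times with $|X_\tau|\le r$. Suppose that on $[\tau,T)$ we have $\|\lambda_s\|\le\eta$,
and that the drift is $-\nabla W*\lambda_s(X_s)-v_s$, where $v_s$ satisfies~\eqref{v}
whenever $|X_s|>r$. It\^o's formula gives
\begin{equation}\label{ito}
|X_T|^{2+k}+\int_\tau^T|X_s|^k\dd s
\le C_Ktr^k+\frac Ct\int_\tau^T|X_s|^{2+k}\dd s+M_T,
\end{equation}
where $M$ is a martingale with $M_\tau=0$ and
$\mathrm d[M]_s\le C|X_s|^{2+2k}\dd s$. By Gronwall's lemma,
\begin{equation}\label{moment}
\E\Big[|X_T|^{2+k}+\int_\tau^T|X_s|^k\dd s\,\Big|\,\G_\tau\Big]\le C_Ktr^k .
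\end{equation}

The first consequence is that, whatever its past, the particle has a chance to form a
cloud much smaller than $\sqrt t$.

\begin{corollary}\label{c:stay}
For $\eps\in(0,1)$ and $K>1$ there is $p>0$ such that, for all large $t$,
\[
\PP\Big(\sup_{t\le s\le Kt}|X_s-X_t|\le\eps\sqrt t\,\Big|\,\G_t\Big)\ge p .
\]
\end{corollary}

\begin{proof}
Take $X_t$ as the origin. Fix $n>K/\eta$ disjoint shells
$S_j=\{r_j/2\le|y|\le2D_j\}$ inside $B(0,\eps\sqrt t)$. Their radii are fixed multiples
of $\sqrt t$, chosen from the outside inwards so that $r_j<D_j$ and
$C_Ktr_j^\kappa D_j^{-2-\kappa}\le1/(2n)$.

Let $\widetilde\PP$ be the law under which the drift $-(3d/2+2A)x/|x|^2$ is added
during $[t,Kt]$ in the region $|x|\ge\min_j r_j$. If $r_j\le|x|\le D_j$, the mass
outside $S_j$ exerts a force at most $2A/|x|$ at $x$. So~\eqref{moment} applies until
$|X_s|$ reaches $D_j$ or $\mu_s(S_j)$ reaches $\eta$. It shows that the former happens
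first, and before time $Kt$, with $\widetilde\PP$-probability at most $1/(2n)$.

A shell whose mass reaches $\eta$ has been occupied for a time at least $\eta t$. So
some shell never reaches that mass before $Kt$. The event in the statement therefore
has $\widetilde\PP$-probability at least $1/2$. The added drift is $O(t^{-1/2})$, so
the Girsanov density has a bounded conditional second moment. The Cauchy--Schwarz
inequality concludes the proof.
\end{proof}

\begin{corollary}\label{c:tail}
Let $\chi\ge7d/4$, $r\ge1$, and let $c$ be $\G_t$-measurable. Let $\tau$ be the first
time $s\ge t$ with $|X_s-c|\le r$, and $T$ the first time $s\ge\tau$ with
$\mu_s(|x-c|\ge r)\ge\eta$, both capped at $4t$. Then
\[
\PP\Big(\int_\tau^T|X_s-c|^\kappa\dd s>Ctr^\kappa\,\Big|\,\G_t\Big)
\le C(r^2/t)^{1/17}.
\]
Moreover, $\int|x-c|^\kappa\dd\Pi(\mu)\le Cr^\kappa$ for every probability measure
$\mu$ with a logarithmic moment and $\mu(|x-c|\ge r)\le\eta$.
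\end{corollary}

\begin{proof}
Take $c=0$ and $S=\{|y|\ge r\}$. By 3), there is a constant $L$ such that the force of
the mass in $B(0,r)$ satisfies~\eqref{v} for $|x|\ge Lr$. We may assume
$(Lr)^2\le t$, and use Lemma~\ref{l:lyap} with $Lr$ in place of $r$.

Define $D$ by $D^{2+\kappa}=tr^\kappa$, so that
$(r/D)^\kappa=D^2/t=(r^2/t)^{1/17}$. By~\eqref{moment} with $k=2\kappa$, the
probability that $|X|$ reaches $D$ during $[\tau,T]$ is at most $C(r/D)^\kappa$. Stop
there, and use~\eqref{ito} with $k=\kappa$. Its right-hand side is at most
$Ctr^\kappa+M$, and
\[
\E M^2\le CD^2\,\E\int|X_s|^{2\kappa}\dd s\le C(tr^\kappa)^2D^2/t .
\]
Chebyshev's inequality gives the first claim. For the second, apply
Lemma~\ref{l:lyap} to the diffusion in the fixed potential $W*\mu$, whose invariant
law is $\Pi(\mu)$, and average over a long time.
\end{proof}

\begin{corollary}\label{c:diff}
For every $\chi\ge0$, almost surely $|X_t|\le t^{1/2+o(1)}$.
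\end{corollary}

\begin{proof}
We use the function $\omega$ from the proof of Lemma~\ref{l:lyap}. For $d=1$ put
$\omega(x)=|\int_0^xe^u|$. In every dimension $\omega$ satisfies~\eqref{omega}, has
bounded gradient, and is $C|x|$-Lipschitz in $\lambda$. It increases by at least $a/C$
along any path from $|x|=a$ to $|x|=4a$.

Work on $[t,2t]$ with origin $X_t$. Take $a_j=20^jt^{1/2+\eps}$ and
$S_j=\{a_j/2\le|y|\le8a_j\}$ for $0\le j\le2/\eta+1$. One of these shells keeps mass
less than $\eta$ throughout. For this shell $\int\|\dot\lambda_s\|\dd s\le3\eta$.
While $a_j\le|X|\le4a_j$, the drift and the variation of $\lambda_s$ contribute at
most $Ct/a_j+C\eta a_j$ to the increase of $\omega(X)$. So a crossing from $a_j$ to
$4a_j$ requires a martingale with quadratic variation $O(t)$ to oscillate by
$a_j/(2C)$. This has probability $O(e^{-t^\eps})$. Apply the Borel--Cantelli lemma
along $t=2^i$.
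\end{proof}

\subsection{Blow-up limits}

\subsubsection{Frames and probes}
In the \emph{frame} $(t,c,r)$, $r\ge1$, the particle and its occupation measure are
\[
Y_\theta=\frac{X_{te^\theta}-c}r,\qquad
m_\theta=\int_{-\infty}^\theta e^{s-\theta}\delta_{Y_s}\dd s .
\]
The generator of $Y$ is $(te^\theta/r^2)\mathcal L$, where
$\mathcal L=\Delta-\nabla U\cdot\nabla$ and $U=W(r\,\cdot)*m_\theta$.

\begin{definition}
A \emph{probe} is a family of functions $\varphi(x,m)$, indexed by $r\ge1$, each of
class $C^2$ in $x$ with bounded gradient. Uniformly in $r$, they are bounded,
Lipschitz in $m$ for total variation, and satisfy
$|\nabla\varphi|^2\le C+C'\mathcal L\varphi$ for some $C,C'\ge0$. The \emph{defect} of
the probe in the frame $(t,c,r)$ is
\[
\mathcal D(\varphi;t,c,r)=\sup_{0\le b\le\log2}
\Big|\int_0^be^\theta\mathcal L\varphi(Y_\theta,m_\theta)\dd\theta\Big| .
\]
\end{definition}

\begin{lemma}\label{l:defect}
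If $c$ is $\G_t$-measurable, $r^2\le t$ and $q\ge2$, then
\[
\E[\mathcal D(\varphi;t,c,r)^q\mid\G_t]\le C_{\varphi,q}(r^2/t)^{q/2}.
\]
\end{lemma}

\begin{proof}
Put $N=t/r^2$. By It\^o's formula,
$N\int_0^be^\theta\mathcal L\varphi=O(1)-M_b$, where $M$ is a martingale with
$[M]_b=2N\int_0^be^\theta|\nabla\varphi|^2\le C(N+\sup|M|)$. The
Burkholder--Davis--Gundy inequality gives $\E\sup|M|^q\le CN^{q/2}$.
\end{proof}

We now fix a countable list of probes. Below, $B$ ranges over the balls with rational
center and rational radius $\ell$. The factor $\gamma\in[0,1]$ is a smooth function
of $m(4B)$, equal to $1$ on $[0,2\eta]$ and to $0$ beyond $3\eta$.

(a) Functions of $x$ alone: a $C^2$-dense subset of each $C_c^\infty(B)$, and one
function of $C_c^\infty(\R^d)$ that equals $1$ near the origin.

(b) For $d\ge2$ we use multipliers of Morawetz type~\cite{Mo}. Put
\[
J_a(x)=\int_{4B}\big(|x-y|^2+\min(\ell,1/r)^2\big)^{-a/2}m(\mathrm dy),
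\qquad\varphi=\gamma\,\xi^3J_{-1/2},
\]
where $\xi$ is a standard cut-off, equal to $1$ on $2B$ and supported in $3B$. Then
\begin{equation}\label{mor}
\mathcal L\varphi\ge\gamma\big(\tfrac18\xi^3J_{3/2}-C\ell^{-3/2}\mathbf 1_{3B}\big).
\end{equation}
To see this, scale to $\ell=1$. On $3B$ we have
\[
\Delta J_{-1/2}\ge\tfrac14J_{3/2},\qquad|\nabla J_{-1/2}|\le\tfrac12J_{1/2},
\qquad|\nabla U|\le A(J_1+1).
\]
H\"older's inequality gives $J_{1/2}J_1\le m(4B)J_{3/2}$, and this term is absorbed
because $\eta$ is small. All other terms are at most
$C(1+\xi^2J_1)\le C+C(\xi^3J_{3/2})^{2/3}$. This proves~\eqref{mor}. Since
$|\nabla\varphi|^2\le C_B\gamma(1+\xi^3J_{3/2})$, the function $\varphi$ is a probe.

(c) For $d=1$, take $g_1,g_2$ from a countable dense subset of $C_c(B)$, and put
\begin{gather*}
w=e^{-U}\Big/\int_Be^{-U},\qquad g=g_1\int g_2w-g_2\int g_1w,\\
\varphi(x)=\gamma\int_{-\infty}^x\frac1{w(y)}\Big(\int_{-\infty}^ygw\Big)\dd y .
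\end{gather*}
Then $\varphi'$ is supported in $B$ and $\mathcal L\varphi=\gamma g$. Where
$\gamma\ne0$, Lemma~\ref{l:pot} bounds $1/w$ in $L^\infty(B)$ and $w$ in $L^2(B)$. The
translates of the kernels are bounded in $L^2(B)$ modulo constants. So $\varphi'$ is
bounded and Lipschitz in $m$, and $\varphi$ is a probe.

\subsubsection{Identification of the limit}
Consider a sequence of sample paths, the $n$-th one seen in a frame $(t_n,c_n,r_n)$.
The potential is either a fixed $W$, or $W_{\chi_n}$ with $\chi_n\uparrow\chi=2d$.
Along a subsequence, the measures $\mathrm d\theta\,\delta_{Y^n_\theta}$ converge
vaguely on $(-\infty,0]\times\R^d$ to $\mathrm d\theta\,\nu_\theta$, with
$\|\nu_\theta\|\le1$. Then, vaguely and locally uniformly in $\theta\le0$,
\begin{equation}\label{duh}
m^n_\theta\longrightarrow m_\theta=\int_{-\infty}^\theta e^{s-\theta}\nu_s\dd s .
\end{equation}
We shall meet three cases.
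\begin{itemize}
\item[(A)] $r_n=1$.
\item[(B)] $r_n\to\infty$, and for some $\delta\in[0,1/2)$ we have
$m_\theta(B(z,e^{\delta\theta}))\le\eta$ for all $z$ and $\theta$.
\item[(C)] $r_n\to\infty$, and for some $\delta>0$ we have
$m_\theta(|x|>2e^{\delta\theta})\le\eta$ for all $\theta$.
\end{itemize}
Put $U_\theta=W*m_\theta$ in case (A), and $U_\theta=\chi\log|\cdot|*m_\theta$
otherwise. Put $\Omega=\R^d\setminus\{0\}$ in case (C), and $\Omega=\R^d$ otherwise.

\begin{definition}
The family $(m_\theta,\nu_\theta)_{\theta\le0}$ is a \emph{blow-up limit} of type (A),
(B) or (C) if, in addition, there is $\theta_0\in[-\infty,0]$ with the following two
properties. For almost every $\theta<\theta_0$ we have $\nu_\theta(\Omega)=0$. For
every listed probe and all $\theta_0<a<b\le0$ we have
$\int_a^be^\theta\mathcal L\varphi(Y^n_\theta,m^n_\theta)\dd\theta\to0$.
\end{definition}

\begin{proposition}\label{p:gibbs}
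In a blow-up limit, for almost every $\theta$, the measure $\nu_\theta$ is a
nonnegative multiple of $e^{-U_\theta}\dd x$ on each connected component of $\Omega$.
In type (C), every point of $\Omega$ lies in a ball that is light for all the measures
$m_\theta$.
\end{proposition}

\begin{proof}
Steps 1 and 2 concern types (B) and (C).

\emph{Step 1: light balls.} Let $B$ be a rational ball of radius $\ell$, with
$\overline{4B}\subset\Omega$. The times at which $B$ is light form an open set. Let
$I\subset(\theta_0,0]$ be a compact interval of such times. Then $\gamma=1$ on $I$ for
large $n$. The conclusions below hold for almost every time at which $B$ is light;
they are trivial before $\theta_0$.

Let $d=1$. Modulo constants, $W(r_n(\cdot-y))\to\chi\log|\cdot-y|$ in $L^1(B)$,
uniformly in $y$. The limit is continuous in $y$ and tends to zero as $|y|\to\infty$.
So the potentials converge in $L^1(B)$ modulo constants, and by Lemma~\ref{l:pot} the
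densities $w$ converge in $L^1(B)$. The probes (c) give
$\nu_\theta(g_1)\int g_2w_\theta=\nu_\theta(g_2)\int g_1w_\theta$. Hence $\nu_\theta$
is a multiple of $e^{-U_\theta}$ on $B$.

Let $d\ge2$. By~\eqref{mor}, the integrals
$\int_I(\mathbf 1_{2B}J_{3/2})(Y^n_\theta)\dd\theta$ stay bounded. By lower
semicontinuity,
\begin{equation}\label{mor2}
\int_{2B}\int|x-y|^{-3/2}m_\theta(\mathrm dy)\,\nu_\theta(\mathrm dx)
\le C\ell^{-3/2}\nu_\theta(\overline{3B}).
\end{equation}
While the particle is in $2B$, the mass within distance $s$ of it contributes
$O(s^{1/2})$ to the time integral of $|\nabla U|$, as $n\to\infty$. The mass beyond
distance $1/s$ contributes $O(s)$. In between, the gradients of the kernels converge
uniformly. So we may pass to the limit in those probes (a) whose gradient is supported
in a union of such balls $2B$. This gives
\begin{equation}\label{stat}
\int(\Delta\varphi-\nabla U_\theta\cdot\nabla\varphi)\dd\nu_\theta=0 .
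\end{equation}
In particular $\Delta\nu_\theta=-\dv(\nu_\theta\nabla U_\theta)$ in $2B$. We deduce
that
\begin{equation}\label{Lp}
\|\nu_\theta\|_{L^p(B)}\le C\ell^{-5/4}\nu_\theta(\overline{3B}),
\qquad\frac1p=1-\frac5{4d}.
\end{equation}
Indeed, normalize so that $\ell=1$ and $\nu_\theta(\overline{3B})=1$. Locally,
$\nu_\theta$ is a harmonic function plus the convolution of
$\nu_\theta\nabla U_\theta$ with a kernel of size $|x|^{1-d}$. Hence $\nu_\theta$ is
bounded in $L^q(\frac32B)$ for $1/q=1-3/(4d)$. By~\eqref{mor2} and H\"older's
inequality,
\[
\nu_\theta|\nabla U_\theta|=(\nu_\theta|\nabla U_\theta|^{3/2})^{2/3}\nu_\theta^{1/3}
\]
is then bounded in $L^s(\frac32B)$ for $1/s=1-1/(4d)$. The
Hardy--Littlewood--Sobolev inequality gives~\eqref{Lp}.

\emph{Step 2: absence of atoms.} Let $z\in\Omega$ and $f(\theta)=m_\theta(\{z\})$. For
very negative $\theta$ we have $f\le\eta$. While $f<2\eta$, the point $z$ lies in a
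light ball, so $\nu_\theta(\{z\})=0$ and $f'=-f$. As $f$ is bounded, it vanishes
identically.

In type (C), a small ball around $z$ is light at all very negative times by
hypothesis. By compactness, a smaller ball is also light on the remaining time
interval. This proves the second claim. The first claim follows for $d=1$.

For $d\ge2$, we obtain $m_\theta\in L^p_{\rm loc}(\Omega)$ from~\eqref{duh}
and~\eqref{Lp}. In type (C) use the balls just found. In type (B) cover $\R^d$ with
bounded overlap by balls of radius about $e^{\delta s}/5$, which gives
$\|\nu_s\|_{L^p}\le Ce^{-5\delta s/4}$. The exponent conjugate to $p$ is less than
$d$, so $\nabla U_\theta$ is continuous on $\Omega$.

\emph{Step 3: the stationary equation.} In type (A), $\nabla W$ is continuous and
vanishes at infinity. So $\nabla U_\theta$ is bounded and continuous, and~\eqref{stat}
holds at once. If $d=1$, it says that $\nu_\theta'+\nu_\theta U_\theta'$ is constant.
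The constant is zero because $\nu_\theta$ is finite.

It remains to treat $d\ge2$, in all three types. By elliptic regularity,
$h=e^{U_\theta}\nu_\theta$ belongs to $W^{1,s}_{\rm loc}(\Omega)$ for all $s<\infty$.
By~\eqref{stat} and a partition of unity,
\begin{equation}\label{harm}
\int e^{-U_\theta}\nabla h\cdot\nabla\varphi=0
\end{equation}
whenever $\nabla\varphi\in L^2$ has compact support in $\Omega$. The strong maximum
principle holds for this equation, since $U_\theta$ is continuous on $\Omega$.

We also use Trudinger's Harnack inequality (\cite{Tr}; see also
\cite[Theorem~1]{BS}). It states that nonnegative weak solutions of
$\dv(w\nabla h)=0$ in a ball $B$ satisfy $\sup_{B/2}h\le C\inf_{B/2}h$, where $C$
depends only on $d$ and on a bound for the means of $w^{2d}$ and $w^{-2d}$ over $B$.
Dyadic annuli that are very large or very small have small $m_\theta$-mass. By
Lemma~\ref{l:pot}, Harnack's inequality therefore holds with a uniform constant on all
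very large and all very small spheres about the origin.

It follows that $h$ has a limit in $[0,\infty]$ at infinity, and in type (C) also at
the origin. Indeed, if the lower limit $h_0$ is finite, apply Harnack's inequality to
$h-h_0+\eps$ on a sequence of spheres, and the maximum principle between them.

If $\Omega=\R^d$, or if the two limits agree, then $h$ has an interior extremum and is
constant. If the limits differ, take $\varphi=f(h)$ in~\eqref{harm}, where $f'\ge0$ is
nonzero and supported strictly between them. Then $f(h)$ is constant, which is absurd.
\end{proof}

\subsection{Two Liouville theorems}

Let $x^*=\ell^2x/|x|^2$ be the inversion in the sphere of radius $\ell$. The image of
a density $f$ is $f^*(x)=(\ell/|x|)^{2d}f(x^*)$. Put
\[
G(x,y)=\log\frac{|x|\,|x^*-y|}{\ell\,|x-y|}
=\frac12\log\Big(1+\frac{(|x|^2-\ell^2)(|y|^2-\ell^2)}{\ell^2|x-y|^2}\Big).
\]
This is positive when $x$ and $y$ are on the same side of the sphere, and negative
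otherwise. Also $G(x,y^*)=-G(x,y)$. The potential $U=\chi\log|\cdot|*m$ satisfies
\begin{equation}\label{inv}
U(x^*)-U(x)=\chi\|m\|\log\frac\ell{|x|}+\chi\int G(x,y)\,m(\mathrm dy).
\end{equation}

\begin{proposition}[No birth from a point]\label{p:point}
Let $\chi\ge2d$. Consider a blow-up limit of type (C) in which the $\nu_\theta$ are
probability measures and
$\int_{-\infty}^0\int|x|^\kappa\dd\nu_\theta\dd\theta<\infty$. Then $m_0=\delta_0$.
\end{proposition}

\begin{proof}
Fix $\ell>0$. Let $v_\theta$ be the positive part of $m_\theta-m_\theta^*$ on
$\{|x|>\ell\}$, where a possible atom at the origin is not reflected. Since
$G(x,0)<0$ for $|x|>\ell$, Proposition~\ref{p:gibbs} and~\eqref{inv} give, wherever
$|x|>\ell$ and $\nu_\theta(x)>0$,
\[
\log\frac{\nu_\theta(x)}{\nu^*_\theta(x)}
=(2d-\chi)\log\frac{|x|}\ell+\chi\int G(x,\cdot)\dd m_\theta
\le\chi\int G(x,\cdot)\dd v_\theta .
\]
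Thus $(\nu_\theta-\nu^*_\theta)_+\le\chi\nu_\theta\int G(x,\cdot)\dd v_\theta$ outside
the sphere. By~\eqref{duh},
\begin{equation}\label{gron}
\|v_\theta\|\le\int_{-\infty}^\theta q(s)\|v_s\|\dd s,\qquad
q(s)=\chi\sup_{|y|>\ell}\int_{|x|>\ell}G(x,y)\,\nu_s(\mathrm dx).
\end{equation}

For $|x|,|y|>\ell$ we have $|x^*-y|\le2|y|$, and so
\[
G(x,y)\le\log(2|x|/\ell)+\log(1+|x|/|x-y|).
\]
For some $\eps>0$, the exterior of the sphere is covered with bounded overlap by balls
$B=B(z,\eps|z|)$ that are light at all times. For $|z|\ge4$ this follows from (C), and
for the other $z$ from Proposition~\ref{p:gibbs} and compactness. By
Lemma~\ref{l:pot} and the Cauchy--Schwarz inequality, the integral of the second
logarithm over such a ball is at most $C_\eps\nu_s(B)$. Therefore
$q(s)\le C_\ell\int|x|^\kappa\dd\nu_s$, which is integrable on $(-\infty,0]$.

Since $\|v_s\|\le1$, Gronwall's lemma applied to~\eqref{gron} gives $v\equiv0$. Hence
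$m_0(|x|>\ell)\le m_0(0<|x|<\ell)$. Let $\ell\to0$.
\end{proof}

\begin{proposition}[No arrival from infinity]\label{p:infty}
A blow-up limit has $m_0=0$ in each of the following situations:
\begin{itemize}
\item[i)] it is of type (B) with $\chi\le d$, or of type (A) with $\chi<d$;
\item[ii)] $\chi<2d$, and it is of type (B) with $\delta=0$, or of type (A) with
$W=W_\chi$.
\end{itemize}
\end{proposition}

\begin{proof}
i) In type (B) we have $U_\theta\le\chi\log\jb x+C$. In type (A) the same holds with
$\chi+\eps$, by~\eqref{W}. So $e^{-U_\theta}$ is not integrable, and $\nu_\theta=0$.

ii) We may assume $\chi>0$. Let $\rho_*$ be the probability density proportional to
$\jb x^{-2d}$. Then $\log\jb x=\log|\cdot|*\rho_*(x)$ up to a constant. Indeed,
stereographic projection takes $\rho_*$ to the uniform law on the sphere and
$2|x-y|/(\jb x\jb y)$ to the chordal distance, and the mean logarithmic distance to a
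point of the sphere does not depend on that point. So in both types
$U_\theta=\chi\log|\cdot|*f_\theta$, where $f_\theta$ is $m_\theta$ or
$\rho_**m_\theta$.

Say that a function $f\ge0$ has the property $H(\ell)$ if
\[
f(x)\le f(x')\exp\Big(2d\arsinh\frac{|x-x'|}{2\ell}\Big)\qquad\text{for all }x,x'.
\]
This property is preserved by translations and mixtures. So it passes from the
$\nu_s$ to the $m_\theta$ and to the $f_\theta$.

First, all the $\nu_\theta$ have the property $H(\ell)$ for one small $\ell$. For this
it suffices that, uniformly in $\theta$,
\[
|\nabla U_\theta|\le C,\qquad U_\theta(x')-U_\theta(x)\le2d\log\jb{x-x'}+C .
\]
In type (A) this follows from~\eqref{W}. In type (B), all balls of radius $1/5$ are
light, so Lemma~\ref{l:pot} bounds $\nu_\theta$, and hence $m_\theta$, in $L^2$. Then
$U_\theta$ is uniformly $1/2$-H\"older on unit balls. So $\nu_\theta$ and $m_\theta$
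are uniformly bounded and H\"older continuous. Both estimates follow, also for $d=1$,
where $U_\theta'$ is a Hilbert transform.

Next, suppose that all the $\nu_\theta$ have the property $H(\ell)$. Given $x\ne x'$,
place the origin on the line through them so that $|x|<\ell$ and $x'=x^*$. For every
$|y|<\ell$,
\[
\arsinh\frac{|y-y^*|}{2\ell}=\log\frac\ell{|y|}.
\]
So $H(\ell)$ implies $f_\theta\le f_\theta^*$ inside the sphere, and therefore
$\int G(x,\cdot)f_\theta\le0$. By~\eqref{inv} and the concavity of $\arsinh$,
\[
U_\theta(x')-U_\theta(x)\le\chi\arsinh\frac{|x-x'|}{2\ell}
\le2d\arsinh\Big(\frac\chi{2d}\cdot\frac{|x-x'|}{2\ell}\Big).
\]
Thus all the $\nu_\theta$ have the property $H(2d\ell/\chi)$. By iteration, they have
the property $H(\ell)$ for arbitrarily large $\ell$. They are therefore constant, and
hence zero.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Ergodicity for $\chi>2d$}

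We state three propositions and deduce Theorem~\ref{t:main}\,i) before proving them.
Put
\[
\bar\Pi_t=\frac1t\int_0^t\Pi(\mu_s)\dd s .
\]

\begin{proposition}\label{p:conf}
Let $b\in(0,1/2)$. If $\chi\ge2d$, then almost surely
$\int|x|^\kappa\dd\mu_t=O(t^{\kappa b})$. The same holds for $W=W_\chi$ whenever
$\chi<2d$ is close enough to $2d$, depending on $b$.
\end{proposition}

\begin{proposition}\label{p:aver}
Let $\chi>2d$. There is $a>0$ such that almost surely $\mu_t-\bar\Pi_t\to0$ vaguely
and
\begin{equation}\label{aver}
\|W*(\mu_t-\bar\Pi_t)\|_\infty=O(t^{-a}).
\end{equation}
\end{proposition}

\begin{proposition}\label{p:conv}
Let $\chi>2d$. Along every path satisfying~\eqref{aver}, the densities $\bar\Pi_t$
converge in $L^1$ to an equilibrium.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}\,i)]
By the last two propositions, $\mu_t$ almost surely converges vaguely to an
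equilibrium. The limit is a probability measure, so the convergence is weak.
\end{proof}

\subsubsection{Confinement}

\begin{proof}[Proof of Proposition~\ref{p:conf}]
Fix $0<\delta<b$. Let $E$ be the event that, for some $C$ and all large $t$, we have
$\mu_t(|x|\ge Ct^\delta)<\eta$. It suffices to show that $\PP(E)=1$. Indeed, on $E$
the particle visits $B(0,t^b)$ during $[t,2t]$ for all large $t$.
Corollary~\ref{c:tail}, with $t=2^j$ and $r=t^b$, and the Borel--Cantelli lemma then
bound $\int_{2t}^{4t}|X_s|^\kappa\dd s$ by $Ct^{1+\kappa b}$.

Let $n>1/\eta$, $\eps>0$, and let $t_0$ be large. Put
\[
t_j=2^jt_0,\qquad r_j=\eps\sqrt{t_0}\,2^{\delta j},\qquad c=X_{t_0/n},
\]
and let $r(t)=r_j$ for $t\in[t_j,t_{j+1})$. Consider the following conditions:
\begin{itemize}
\item[1.] $|X_s-c|\le r_0/n$ for $t_0/n\le s\le t_0$;
\item[2.] $\mathcal D(\varphi;t_j,c,r_i)\le1/n$ for the first $n$ probes and all
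$0\le j\le i\le j+n$;
\item[3.] the integral in Corollary~\ref{c:tail} is at most $Ctr^\kappa$ for
$(t,r)=(t_j,r_{j+1})$ and all $j\ge0$.
\end{itemize}
By Lemma~\ref{l:defect} and Corollary~\ref{c:tail}, the probability given $\G_{t_0}$
that 2 or 3 fails is at most $C_n\sum_j(\eps^22^{(2\delta-1)j})^{1/17}$. Fix
$\eps=\eps_n$ so that this is at most $1/2$. By Corollary~\ref{c:stay}, all three
conditions then hold with probability at least $p_n>0$ given $\G_{t_0/n}$, for all
large $t_0$.

Suppose that, for some $n$ and all large $t_0$, these conditions imply
\begin{equation}\label{bar}
\mu_t(|x-c|\ge r(t))<\eta\qquad\text{for all }t\ge t_0 .
\end{equation}
Then $\PP(E\mid\G_t)\ge p_n$ for large $t$, and $\PP(E)=1$ by L\'evy's zero--one law.

Otherwise, for every $n$ there are a time $t_0$ with $r_0\ge n$ and a path that
satisfies 1--3 and violates~\eqref{bar}. Let $t^*$ be the first time of violation.
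Look at this path in the frame $(t^*,c,r(t^*))$, and pass to a limit as $n\to\infty$,
with $\theta_0=\lim\log(t_0/t^*)$. Condition 1 gives $\nu_\theta=\delta_0$ for
$\theta<\theta_0$. Condition 2 and the validity of~\eqref{bar} before $t^*$ then show
that we have a blow-up limit of type (C).

The particle is in $B(c,r_0)$ at time $t_0$. By~\eqref{bar}, it visits $B(c,r_j)$
during $[t_{j-1},t_j]$ whenever $j\ge1$ and $t_j\le t^*$. So condition 3 gives
\[
\int_{t_j}^{t_{j+1}\wedge t^*}|X_s-c|^\kappa\dd s\le Ct_jr_j^\kappa
\qquad\text{whenever }t_0\le t_j\le t^* .
\]
Hence no mass is lost in the limit, and
$\int_{\theta-1}^\theta\int|x|^\kappa\dd\nu_s\dd s\le Ce^{\kappa\delta\theta}$.
Proposition~\ref{p:point} gives $m_0=\delta_0$. But the violation at $t^*$ gives
$m_0(|x|\ge1)\ge\eta$, a contradiction.

Finally, suppose that $\PP(E)<1$ for $W_{\chi_n}$ along a sequence
$\chi_n\uparrow2d$. Choose the $n$-th path for the potential $W_{\chi_n}$. The same
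contradiction follows, with $\chi=2d$.
\end{proof}

\subsubsection{Averaging}

\begin{proof}[Proof of Proposition~\ref{p:aver}]
By Proposition~\ref{p:conf} and Corollary~\ref{c:tail}, almost surely
\begin{equation}\label{small}
\int|x|^\kappa\dd\big(\mu_t+\Pi(\mu_t)\big)\le t^{o(1)} .
\end{equation}
As in~\cite{KK}, we freeze the measure on blocks of time. Let $\hat\mu_n$ be the
normalized occupation measure of the block $[n^2,(n+1)^2]$. Put
$\bar\mu_n=\E[\hat\mu_n\mid\G_{n^2}]$, $\Pi_n=\Pi(\mu_{n^2})$ and
$\Lambda_n=B(0,n^\beta)$, where $\beta>0$ is small. The exponent $a>0$ may decrease
from line to line.

On the $n$-th block the drift differs from $-\nabla W*\mu_{n^2}$ by $O(1/n)$. By
Girsanov's theorem and Pinsker's inequality, the conditional law of the block is within
$O(n^{-1/2})$, in total variation, of the law of the diffusion with this frozen drift.
Let $h_s\Pi_n$ be the law of the frozen diffusion after time $s$.

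Its Lebesgue density at time $1$ has a Gaussian upper bound, because the drift is
bounded. For large $n$, Corollary~\ref{c:diff} and the inequality
$Z(\mu)\le\int e^{-W}$ give $-\log\Pi_n(x)\le C\log(n+|x|)$. So the relative entropy at
time $1$ is $O(\log n)$. Entropy dissipation gives
\[
\int_1^\infty\int|\nabla\sqrt{h_s}|^2\dd\Pi_n\dd s\le C\log n .
\]
By~\eqref{W}, the oscillation of $\log\Pi_n$ on $\Lambda_n$ is at most
$C\beta\log n+C$. So the Poincar\'e constant of $\Pi_n|_{\Lambda_n}$ is
$O(n^{C\beta})$. Apply the Poincar\'e inequality to $\sqrt{h_s}$, then the
Cauchy--Schwarz inequality, and average over the block. For small $\beta$, we find that
$\bar\mu_n|_{\Lambda_n}$ is within $O(n^{-1/3})$ of a multiple of
$\Pi_n|_{\Lambda_n}$. Both $\bar\mu_n$ and $\Pi_n$ have mass one, so
\begin{equation}\label{block}
\|\bar\mu_n-\Pi_n\|\le
C\big(n^{-1/3}+\bar\mu_n(\Lambda_n^c)+\Pi_n(\Lambda_n^c)\big).
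\end{equation}

For deterministic functions $|g_n|\le1$, Azuma's inequality gives
\begin{equation}\label{azuma}
\PP\Big(\Big|\sum_{n<N}(2n+1)(\hat\mu_n-\bar\mu_n)(g_n)\Big|>N^{7/4}\Big)
\le2e^{-\sqrt N/C}.
\end{equation}
Take $g_n=\mathbf 1_{\Lambda_n^c}$. Together with~\eqref{small} and~\eqref{block}, this
yields
\[
\sum_{n<N}(2n+1)\|\bar\mu_n-\Pi_n\|=O(N^{2-a}).
\]
By~\eqref{sup}, $\|\Pi(\mu_s)-\Pi_n\|=O(n^{-1}\log n)$ on the $n$-th block. A second
use of~\eqref{azuma} now shows that, almost surely,
\[
(\mu_{N^2}-\bar\Pi_{N^2})(g)=O(N^{-a}),
\]
uniformly over any prescribed family of $N^{O(1)}$ functions bounded by $1$. In
particular $\mu_t-\bar\Pi_t\to0$ vaguely.

Apply this estimate to the functions
\[
g_x(y)=\big(W(x-y)-W(x)\big)\mathbf 1_{|y|\le N},
\qquad x\in N^{-1}\mathbb Z^d,\quad|x|\le2N^3 .
\]
They are $O(\log N)$. As functions of $x\in\R^d$ they are uniformly Lipschitz, and
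they are $O(N^{-2})$ for $|x|\ge N^3$. The region $|y|>N$ contributes
$O(N^{-\kappa/2})$, by~\eqref{W} and~\eqref{small}. This proves~\eqref{aver} for
$t=N^2$. Inside a block, the left-hand side changes by $O(N^{-1}\log N)$.
\end{proof}

\subsubsection{Decrease of energy}

We need an inequality of \L ojasiewicz--Simon type. The proof is Simon's
reduction~\cite{Si}, carried out on potentials rather than on densities.

\begin{lemma}\label{l:loj}
Let $\rho$ be an equilibrium with a finite moment of order $\kappa$. There are
$\alpha\in(0,1/2]$ and $C$ such that, for every probability measure $\sigma$ with
$\|W*(\sigma-\rho)\|_\infty$ small enough,
\[
|\F(\Pi(\sigma))-\F(\rho)|^{1-\alpha}\le C\|W*(\sigma-\Pi(\sigma))\|_\infty .
\]
\end{lemma}

\begin{proof}
For $u\in C_b(\R^d)$, let $p_u$ be the probability density proportional to
$\rho e^{-u}$. The maps
\[
\Phi(u)=\F(p_u),\qquad N(u)=u-W*(p_u-\rho)
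\]
are analytic on $C_b(\R^d)$, by~\eqref{sup}. Since $\log\rho+W*\rho$ is constant,
$\Phi'(u)v$ is the covariance of $N(u)$ and $v$ under $p_u$. So
$\|\Phi'(u)\|\le\|N(u)\|_\infty$.

The operator $N'(0)-\mathrm{Id}$ sends $v$ to $W*\big((v-\int v\rho)\rho\big)$. It
maps the unit ball to a uniformly Lipschitz family. This family is dominated by
$2\int|W(x-y)-W(x)|\rho(y)\dd y$, which tends to zero as $|x|\to\infty$. So the
operator is compact, and $N'(0)$ is Fredholm.

Let $P$ be a bounded projection onto the range of $N'(0)$. By the implicit function
theorem, the set $\mathcal M=\{PN=0\}$ is a finite-dimensional analytic manifold near
$0$. Moreover, every small $u$ is within $C\|N(u)\|_\infty$ of some
$\bar u\in\mathcal M$. On the segment from $u$ to $\bar u$ we have
$\|\Phi'\|\le C\|N(u)\|_\infty$, so $|\Phi(u)-\Phi(\bar u)|\le C\|N(u)\|_\infty^2$.

The gradient inequality of \L ojasiewicz~\cite{Lo} states that a real analytic
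function $f$ of finitely many variables satisfies $|f-f(0)|^{1-\alpha}\le C|\nabla f|$
near $0$, for some $\alpha\in(0,1/2]$. Applied on $\mathcal M$, it gives
$|\Phi(\bar u)-\Phi(0)|^{1-\alpha}\le C\|N(u)\|_\infty$. Finally take
$u=W*(\sigma-\rho)$. Then $p_u=\Pi(\sigma)$ and $N(u)=W*(\sigma-\Pi(\sigma))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:conv}]
Constants may now depend on the path. For $\theta\ge0$ put
\[
\sigma_\theta=\bar\Pi_{e^\theta},\qquad\pi_\theta=\Pi(\mu_{e^\theta}),
\qquad p_\theta=\Pi(\sigma_\theta).
\]
Then $\dot\sigma=\pi-\sigma$, and~\eqref{aver} gives
$\|\log(\pi/p)\|_\infty\le Ce^{-a\theta}$. On bounded time intervals all three
densities are comparable to $e^{-W}$, which justifies the differentiation below. Let
\[
D=\int(\pi-\sigma)\log\frac\pi\sigma\ \ge\ 2\int\frac{(\pi-\sigma)^2}{\pi+\sigma}
\ \ge\ \|\pi-\sigma\|^2 .
\]
Since $W$ is even,
\begin{equation}\label{diss}
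\frac{\mathrm d}{\mathrm d\theta}\F(\sigma)=\int(\pi-\sigma)\log\frac\sigma p
\le-\frac D2+Ce^{-2a\theta}.
\end{equation}

\emph{Tightness up to translations.} For every $y$, the positivity of relative entropy
gives
\[
\int\sigma\log\sigma\ge-(d+\eps)\int\log\jb{x-y}\,\sigma(x)\dd x-C_\eps .
\]
Also $W\ge(\chi-\eps)\log\jb\cdot-C_\eps$. As $\chi>2d$, it follows that
\[
\F(\sigma)\ge C^{-1}\iint\log\jb{x-y}\,\sigma(x)\sigma(y)\dd x\dd y-C .
\]
By~\eqref{diss}, $\F(\sigma_\theta)$ has a finite limit $\F_\infty$, and
$\int_0^\infty D\dd\theta<\infty$. Moreover, there are a radius $r$ and points
$c_\theta$ with $\sigma_\theta(B(c_\theta,r))\ge1-\eta$. Since $\|\dot\sigma\|\le2$,
these balls intersect at nearby times, so $|c_\theta-c_s|\le C(1+|\theta-s|)$.
Corollary~\ref{c:tail} bounds the moments of $p_\theta$, and hence of $\pi_\theta$,
about $c_\theta$. Integrating $\dot\sigma=\pi-\sigma$, we obtain
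\begin{equation}\label{mom}
\int|x-c_\theta|^\kappa(p_\theta+\pi_\theta+\sigma_\theta)\dd x\le C .
\end{equation}

\emph{A limit point.} Put $\tilde D=D+e^{-a\theta}$. By~\eqref{sup}, \eqref{mom} and
the Cauchy--Schwarz inequality,
\begin{equation}\label{e1}
\|p-\sigma\|+\|W*(p-\sigma)\|_\infty\le C\tilde D^{1/2}.
\end{equation}
We also have the identity
\[
\F(\sigma)-\F(p)=\int\sigma\log\frac\sigma p-\frac12\int(p-\sigma)\,W*(p-\sigma).
\]
Its first term lies between $0$ and $D+Ce^{-a\theta}$. Hence
\begin{equation}\label{e2}
|\F(\sigma)-\F(p)|\le C\tilde D .
\end{equation}

Choose $\theta_n\to\infty$ with $\tilde D(\theta_n)\to0$. The densities
$p_{\theta_n}(\cdot+c_{\theta_n})$ are tight, and their logarithms are $A$-Lipschitz.
Along a subsequence they converge in $L^1$ to some $\rho$, and so do the
$\sigma_{\theta_n}(\cdot+c_{\theta_n})$. By~\eqref{sup} and~\eqref{mom}, the
potentials converge uniformly. So $\rho$ is an equilibrium, and $\F(\rho)=\F_\infty$
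by~\eqref{e2} and the continuity of $\Phi$.

\emph{Convergence.} Let $\mathcal E=\F(\sigma)-\F_\infty+C_1e^{-a\theta}$. For large
$C_1$ we have $\dot{\mathcal E}\le-\tilde D/2$, so $\mathcal E$ decreases to zero. Put
$\rho_n=\rho(\cdot-c_{\theta_n})$ and fix a small $\eps>0$.

As long as $\|\sigma_\theta-\rho_n\|\le\eps$, the distance $|c_\theta-c_{\theta_n}|$ is
bounded, and so $\|W*(\sigma_\theta-\rho_n)\|_\infty\le C\sqrt\eps$.
Lemma~\ref{l:loj}, \eqref{e1} and~\eqref{e2} then give
$\mathcal E^{1-\alpha}\le C\tilde D^{1/2}$. (If $\tilde D\ge1$, this holds because
$\mathcal E$ is bounded.) Therefore
\[
\|\dot\sigma\|\le\tilde D^{1/2}\le-C\frac{\mathrm d}{\mathrm d\theta}\mathcal E^\alpha,
\]
with $C$ independent of $n$. Take $n$ so large that
$\|\sigma_{\theta_n}-\rho_n\|+C\mathcal E(\theta_n)^\alpha<\eps$. After time
$\theta_n$, the curve $\sigma$ never leaves the $\eps$-neighbourhood of $\rho_n$, and
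it has finite length. So it converges in $L^1$. By~\eqref{mom} and~\eqref{e1}, the
limit is an equilibrium.
\end{proof}

\subsection{Spreading for $\chi<2d$}

\begin{proposition}\label{p:spread}
Let $\chi<2d$. There is $a>0$ such that $Q_t(t^a)\to0$ with positive probability. If
$\chi\le d$, one can take any $a<1/2$. The probability is one if $\chi<d$ or if
$W=W_\chi$.
\end{proposition}

\begin{proof}
Fix $\beta\in(0,1/2)$. For $t_0=2^{j_0}$, let $E_n(t_0)$ be the event that the
following two conditions hold for all $j\ge j_0$:
\begin{itemize}
\item[--] $\sup_{s\le2^{j+1}}|X_s|\le4^j$;
\item[--] $\mathcal D(\varphi;2^j,c,r)\le1/n$ for the first $n$ probes, all integers
$1\le r\le2^{\beta j}$, and all $c\in\mathbb Z^d$ with $|c|\le8^j$.
\end{itemize}
Use the boundedness of the drift and Lemma~\ref{l:defect} with $q$ large. Almost
surely, for every $n$, the event $E_n(t_0)$ holds for all large $t_0$. Moreover, for
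large $t_0$ we have $\PP(E_n(t_0)\mid\G_{t_0})\ge1/2$ on
$\{\sup_{s\le t_0}|X_s|\le t_0\}$.

\emph{A lower barrier.} We claim that there are $n$ and $\delta\in(0,\beta]$ such
that, if $t_0^\beta\ge n^2$, then on $E_n(t_0)\cap\{Q_{t_0}(n^2)\le1/n\}$ we have
\begin{equation}\label{low}
Q_t\big(n(t/t_0)^\delta\big)<\eta\qquad\text{for all }t\ge t_0 .
\end{equation}
If $\chi\le d$, we claim this with $\delta=\beta$.

Suppose not. Take $\delta_n=\beta$ if $\chi\le d$, and $\delta_n=1/n$ otherwise. For
every large $n$ there is a path violating~\eqref{low}. Let $t^*$ be the first time of
violation. Let $c$ be an integer point nearest to the center of an offending ball, and
let $r$ be its radius rounded up. Pass to a limit in the frames $(t^*,c,r)$, with
$\theta_0=\lim\log(t_0/t^*)$.

We have $n\le r\le2(t^*)^\beta/n$ and $|c|\le C(t^*)^2$. So $E_n(t_0)$ controls the
probes on compact subintervals of $(\theta_0,0]$. If $\theta_0$ is finite, then
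$r=O(n)$, and the condition $Q_{t_0}(n^2)\le1/n$ gives $m_{\theta_0}=0$. We thus obtain
a blow-up limit of type (B), with $\delta=\lim\delta_n$ and $m_0(|x|\le1)\ge\eta$. This
contradicts Proposition~\ref{p:infty}, and the claim is proved.

Almost surely, \eqref{low} implies that $Q_t(t^a)\to0$ for $0<a<\delta$. Otherwise,
blow up the path at the scales $\lceil t^a\rceil$, along a sequence of times and
integer centers at which mass persists. The limit is nonzero. By~\eqref{low}, its total
mass is at most $\eta$ at all times. So it is of type (B) with $\delta=0$, which
contradicts Proposition~\ref{p:infty} again.

\emph{Reaching the barrier.} On $[0,t_0]$, the law of $X$ is equivalent to that of
$X_0+\sqrt2B$. With positive probability, the particle therefore stays within distance
$1$ of a uniform motion of speed $1/2$. For large $t_0$, this gives
$Q_{t_0}(n^2)\le1/n$ and $\sup_{s\le t_0}|X_s|\le t_0$. Hence~\eqref{low} has positive
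probability.

If $\chi<d$ or $W=W_\chi$, then $Q_t(1)\to0$ almost surely. Otherwise the path would
have a nonzero blow-up limit of type (A), contrary to Proposition~\ref{p:infty}. So in
these cases~\eqref{low} holds almost surely for some $t_0$.
\end{proof}

\subsection{End of the proofs of Theorems~\ref{t:main} and~\ref{t:model}}

Parts ii) and iii) of Theorem~\ref{t:main} follow from Proposition~\ref{p:spread} and
Corollary~\ref{c:diff}. The bounds on $R_t$ in Theorem~\ref{t:model} follow from the
same two statements and Proposition~\ref{p:conf}. It remains to exclude ergodicity for
$W=W_{2d}$.

Suppose that $\mu_t$ converges weakly to a probability measure $\rho$. By
Lemma~\ref{l:defect}, the frames $(2^j,0,1)$ almost surely give a blow-up limit of
type (A), and in it $m_\theta=\nu_\theta=\rho$. By Proposition~\ref{p:gibbs}, $\rho$ is
proportional to $e^{-W*\rho}$. For every smooth, compactly supported vector field $F$,
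integration by parts gives
\[
\int\dv F\dd\rho=\frac12\iint\big(F(x)-F(y)\big)\cdot\nabla W(x-y)\,
\rho(\mathrm dx)\rho(\mathrm dy).
\]
Take $F(x)=x\,\xi(x/R)$, where $\xi$ is a cut-off equal to $1$ near the origin, and
let $R\to\infty$. These fields are uniformly Lipschitz, so dominated convergence
applies. We obtain
\[
d=d\iint\frac{|x-y|^2}{1+|x-y|^2}\,\rho(\mathrm dx)\rho(\mathrm dy)<d,
\]
a contradiction.\qed

\section*{Appendix: Compactly supported interactions}

We prove Theorem~\ref{t:compact}. The assumptions of Theorem~\ref{t:main} hold with
$\chi=0$, so $Q_t(1)\to0$ almost surely. Consequently $\|f*\mu_t\|_\infty\to0$ for
every bounded function $f$ vanishing at infinity. Write $U_t=W*\mu_t$.

Let $d=1$, and put $\phi_t(x)=\int_0^xe^{U_t}$. Since $W$ is bounded and integrable,
$|\phi_t(x)-x|\le C$ and $|\partial_t\phi_t|\le C/t$. Also $\phi_t''=U_t'\phi_t'$.
It\^o's formula gives
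\[
X_t=\sqrt2\int_0^te^{U_s(X_s)}\dd B_s+O(\log t).
\]
As $\|U_s\|_\infty\to0$, Doob's inequality concludes the proof.

Let $d\ge2$, and put $\phi_t=\jb\cdot^{1/2}*\mu_t$. Then
$\|\nabla\phi_t\|_\infty\to0$ and
\[
\Delta\phi_t\ge\tfrac14\jb\cdot^{-3/2}*\mu_t\ge|\nabla U_t|/C .
\]
So $\Delta\phi_t-\nabla U_t\cdot\nabla\phi_t\ge|\nabla U_t|/(2C)$ for large $t$. Put
\[
I_t=\int_0^t|\nabla U_s(X_s)|\dd s,\qquad S_t=1+\sup_{s\le t}|X_s-X_0|.
\]
At the point $X_t$, both $\phi_t$ and $t|\partial_t\phi_t|$ are $O(S_t^{1/2})$.
It\^o's formula gives
\[
I_t\le O(S_t^{1/2}\log t)+C|M_t|,
\]
where $M$ is a martingale with $[M]_t=o(t)$. On the other hand,
$S_t\le1+\sqrt2\sup_{s\le t}|B_s|+I_t$. It follows that $I_t/\sqrt t\to0$ in
probability.\qed

\end{document}
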